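\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\SP}[1]{\mathscr S^{#1}}
\newcommand{\HP}[1]{\mathscr H^{#1}}
\newcommand{\BP}[1]{\mathscr B^{#1}}
\newcommand{\LP}[1]{\mathscr L^{#1}}
\newcommand{\NB}[2]{\|#2\|_{\mathscr B^{#1}}}

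\title{Obliquely Reflected BSDEs without Exponential Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness for non-Markovian BSDEs with oblique reflection in a
uniformly smooth convex domain, without the exponential moment that Chassagneux and Richou
require of the terminal condition. In a bounded domain, every terminal condition is
admissible, and the reflection matrix may be random and non-symmetric. It only has to be
Lipschitz in the state and measurable in time if the boundary is $C^3$, or $\frac12$-H\"older
in time if the boundary is $C^{2,\alpha}$. For bounded drivers and smooth matrices, a
$C^{1,1}$ boundary is enough, and this is optimal: uniqueness fails in $C^{1,\alpha}$ for
every $\alpha<1$. It also fails for general square integrable data, and for switching systems
whose Lipschitz driver depends on the whole of $Z$.
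\end{abstract}

\noindent{\bf MSC Classification (2020):} 60H10, 60G44, 93E20.

\section{Introduction}

Let $W$ be a $k$-dimensional Brownian motion with augmented natural filtration
$(\cF_t)_{t\le T}$, and let $\cD\subset\R^d$ be a non-empty open convex set. An Obliquely
Reflected BSDE asks for progressively measurable processes $(Y,Z,\Phi)$ such that
\begin{equation}\label{eq:H}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\ud s-\int_t^TH(s,Y_s,Z_s)\Phi_s\ud s-\int_t^TZ_s\ud W_s,\\
&Y_t\in\bar\cD\ \text{ for all }t\le T,\qquad
\Phi\in\partial\varphi(Y)\quad \mathrm dt\otimes\mathrm d\mathbb P\text{-a.e.}
\end{aligned}\right.
\end{equation}
Here $\partial\varphi(y)$ is the cone of outward normals at $y$, reduced to $\{0\}$ for
$y\in\cD$, and the matrix $H$ turns the normal into the direction of reflection. Solutions are
always taken in $\SP2\times\HP2\times\HP2$: the process $Y$ is continuous and
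$\E[\sup_t|Y_t|^2+\int_0^T(|Z_t|^2+|\Phi_t|^2)\ud t]<\infty$.

The scalar equation was solved in \cite{EKPPQ}, and normal reflection in a convex domain in
\cite{GP}, in both cases for square integrable data. Oblique reflection was first treated for
special geometries and under structural conditions on $f$: see \cite{Ram} for the orthant and
\cite{HT,CEK} for switching problems. In \cite{GRR}, strong solutions are obtained when $H$ does
not depend on the state, and weak ones when it does. The closest work to ours is that of
Chassagneux and Richou \cite{CR}. Besides a Markovian existence theorem, they prove
non-Markovian existence and uniqueness \cite[Section 3.2]{CR} when $\cD$ is $C^2$, when
$H(t,y)$ is deterministic, symmetric, positive definite and $C^{1,2}$, when the data satisfy BMO
bounds, and when
\begin{equation}\label{eq:exp}
\E\exp\Big(\lambda\int_0^T|\cZ^\xi_t|^2\ud t\Big)<\infty,\qquad\text{where }\
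\xi=\E[\xi]+\int_0^T\cZ^\xi_t\ud W_t,
\end{equation}
for some $\lambda$ above a threshold determined by $H$. Condition \eqref{eq:exp} restricts $\xi$
even in a bounded domain: a time-changed Brownian motion stopped on leaving $(-1,1)$ violates it
for $\lambda\ge\pi^2/8$. The results of \cite{CR} are applied to randomised switching in
\cite{BCR}. The later papers \cite{CNR,ACNR} deal with normal reflection in non-convex domains.
We know of no general result for state-dependent oblique reflection that dispenses with
\eqref{eq:exp}.

Our purpose is to remove \eqref{eq:exp}, together with most of the assumptions on $H$. Under
the BMO bounds of \cite{CR}, and for a random, non-symmetric matrix $H$ that is Lipschitz in the
state, Theorems \ref{th:C3} and \ref{th:main} give existence and uniqueness in each of the
following cases, the regularity of $\cD$ being uniform if $\cD$ is unbounded.
\begin{enumerate}[1.]
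\item $\cD$ is $C^3$ and $H$ is merely measurable in time. If $f$ is bounded, $H$ may also
depend on $z$.
\item $\cD$ is $C^2$ with Dini continuous curvature, and $H$ is $\frac12$-H\"older in time.
\item $\cD$ is $C^{1,1}$, $H$ is $C^{1,2}$ and $f$ is bounded.
\end{enumerate}
One would like to go further, to all convex domains and all square integrable data as in
\cite{GP}. We show that this is impossible. Case 3 is false in $C^{1,\alpha}$ for every
$\alpha<1$. Uniqueness fails in a half-space for data having all polynomial moments. It fails
under the exact assumptions of \cite{CR} without \eqref{eq:exp}, because these allow unbounded
curvature. Finally it fails for switching systems with a Lipschitz driver depending on the
whole of $Z$, which answers a question left open in \cite{DFH}. One borderline case remains
undecided, see Remark \ref{re:open}.

In \cite{CR}, two solutions are compared in a norm depending on $Y$, following Lions and
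Sznitman \cite{LS}. The variation of this norm costs $|Z|^2$, which explains \eqref{eq:exp}. We
arrange to pay mainly $\nabla^2\phi(Y)[Z,Z]$, where $\phi$ is a convex defining function of
$\cD$. On a short time interval, this quantity has a small conditional integral \emph{once $Y$
has touched the boundary}, since $\phi(Y)$ is almost a submartingale and cannot increase any
more. Before that time there is no reflection to control. In a $C^3$ domain, this observation
and the $L^1$-contraction property of the scalar obstacle problem lead to a fixed point
argument. In rougher domains we use a test function which is a maximum over dyadic scales of
regularisation. Test functions adapted to an oblique field go back to \cite{LS,DI}, and
regularising the field at a scale tied to the distance between two solutions is an idea from
viscosity theory \cite{Barles}.

Section \ref{se:setting} contains the assumptions and the estimates, Section \ref{se:main} the
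existence and uniqueness theorems, and Section \ref{se:counter} the counter-examples.

\paragraph{Notations}
We write $\E_\tau=\E[\,\cdot\,|\cF_\tau]$, $z^\dagger$ for the transpose of $z$, and
$\nabla^2\phi[z,z]=\mathrm{Tr}(z^\dagger\nabla^2\phi\,z)$. The coefficients of an It\^o process
are denoted by $\mathrm dX=\mu(X)\ud t+\zeta(X)\ud W$. On an interval $I=[t_0,t_1]$ of length
$|I|$, given by the context, we set for $p=1,2$
\[
\NB pV=\sup_\tau\Big\|\E_\tau\int_\tau^{t_1}|V_t|^p\ud t\Big\|_{\infty}^{1/p},\qquad
\|(y,z)\|_I=\Big\|\sup_{t\in I}|y_t|\Big\|_\infty+\NB2z,
\]
where $\tau$ ranges over the stopping times valued in $I$. The corresponding spaces are $\BP p$.
Thus $V\in\BP2$ when $\int V\ud W$ is a BMO martingale \cite{Kaz}. We have
$\NB1{VV'}\le\NB2V\NB2{V'}$ and $\NB1V\le|I|^{1/2}\NB2V$. The time variable is often omitted.

\section{Setting and preliminary estimates}\label{se:setting}

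\subsection{Framework}

If $\cD=\{\phi<0\}$ with $\phi$ convex and $C^1$, then $\Phi=\kappa\nabla\phi(Y)$ for a scalar
$\kappa\ge0$. So \eqref{eq:H} is the case $\gamma=H\nabla\phi$ of
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&(i)\ \ Y_t=\xi+\int_t^T\big(f(s,Y_s,Z_s)-\gamma(s,Y_s,Z_s)\kappa_s\big)\ud s-\int_t^TZ_s\ud W_s,\\
&(ii)\ \ \phi(Y)\le0,\qquad\kappa\ge0,\qquad\kappa\,\phi(Y)=0.
\end{aligned}\right.
\end{equation}
We work with this form. The coefficients $f$ and $\gamma$ are random, progressively measurable
and $\R^d$-valued. Constants $L\ge1$ and $\eta\in(0,1]$ are fixed.

\paragraph{Assumption (S)}
\begin{enumerate}[i)]
\item $\cD=\{\phi<0\}\neq\emptyset$, where $\phi:\R^d\to\R$ is convex and $C^1$, and
$\nabla\phi$ is bounded by $L$ and $L$-Lipschitz.
\item $\xi\in\LP2(\cF_T)$ takes its values in $\bar\cD$, and $\cZ^\xi\in\BP2$. We set
$\cY^\xi_t=\E_t[\xi]$.
\item $f$ is $L$-Lipschitz in $(y,z)$, and $f^\xi:=f(\cdot,\cY^\xi,\cZ^\xi)\in\BP2$.
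\item $\gamma$ is bounded by $L$ and $L$-Lipschitz in $(y,z)$, and
$\gamma(t,y,z)\cdot\nabla\phi(y)\ge\eta$ whenever $|\phi(y)|\le\eta$.
\end{enumerate}

\noindent It will be combined with any one of the following conditions.
\begin{description}
\item[(R1)] $\phi$ is $C^3$ and $\nabla^3\phi$ is bounded and uniformly continuous. Either
$\gamma$ does not depend on $z$, or $|f|\le L$.
\item[(R2)] $\phi$ is $C^2$ and $\nabla^2\phi$ has a non-decreasing modulus of continuity
$\omega$ with $\int_0^1\omega(s)s^{-1}\ud s<\infty$. The field $\gamma$ does not depend on $z$,
and $|\gamma(t,y)-\gamma(t',y)|\le L|t-t'|^{1/2}$.
\item[(R3)] $\gamma=H(t,y)\nabla\phi(y)$, where $H$ is adapted, a.s.\ of class $C^{1,2}$, and
bounded by $L$ together with $\partial_tH,\partial_yH,\partial^2_{yy}H$. Moreover $|f|\le L$.
\end{description}

\begin{Remark}\label{re:hyp}
\begin{enumerate}[i)]
\item Up to decreasing $\eta$, it suffices to check the last inequality of {\bf(S)}(iv) on
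$\partial\cD$. Indeed, then $|\nabla\phi|\ge c:=\eta/L$ on $\partial\cD$. Restricting the convex
function $\phi$ to the normal line through a boundary point nearest to $y$ gives
$|\phi(y)|\ge\frac c4\min\{d(y,\partial\cD),c/L\}$, and $\gamma\cdot\nabla\phi$ is Lipschitz.
\item Assumption {\bf(SB)} of \cite{CR} consists of {\bf(S)}(ii)--(iii) and of the following two
conditions. The convex domain has a $C^2$ defining function with bounded gradient, equal to the
distance to $\cD$ just outside $\cD$. The matrix $H(t,y)$ is deterministic, symmetric, bounded
and uniformly positive definite, and $H^{-1}$ is $C^{1,2}$ with bounded derivatives. Under
{\bf(S)}(i), with $|\nabla\phi|$ bounded below on $\partial\cD$, such a matrix meets all our
conditions on $\gamma$.
\end{enumerate}
\end{Remark}

In Sections \ref{se:setting} and \ref{se:main}, $C$ denotes a constant depending only on
$T,L,\eta,d,k$, $\NB2{\cZ^\xi}$, $\NB2{f^\xi}$ and, in the proof of Theorem \ref{th:C3} only, on
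$\sup|\nabla^3\phi|$.

\subsection{\emph{A priori} estimates}

We use two elementary facts. First, if $X$ is an It\^o process on $I$ with $\zeta(X)\in\HP2$,
then
\begin{equation}\label{eq:lin}
\|(X,\zeta(X))\|_I\le3\big(\|X_{t_1}\|_\infty+\NB1{\mu(X)}\big).
\end{equation}
To see it, bound $X$ by taking conditional expectations, then apply It\^o's formula to $|X|^2$.
Second, for a real continuous semimartingale $X$, Tanaka's formula gives non-decreasing processes
$\cL^\pm$ such that
\begin{equation}\label{eq:tanaka}
\mathrm dX^\pm=\pm\1_{\{\pm X>0\}}\ud X+\mathrm d\cL^\pm,\qquad\text{hence}\qquad
\1_{\{X=0\}}\ud X=\mathrm d\cL^+-\mathrm d\cL^-.
\end{equation}
If $X\le0$ then $\cL^+=0$, so the finite variation part of $X$ is non-increasing on $\{X=0\}$.

\begin{Definition}
For $\varepsilon\ge0$, an $\varepsilon$-solution is a triple
$(Y,Z,\kappa)\in\SP2\times\HP2\times\HP2$ satisfying \eqref{eq:main}(i) and
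\[
\phi(Y)\le\varepsilon,\qquad0\le\kappa\le\frac{2L}\eta\,|f(Y,Z)|\,\1_{\{\phi(Y)\ge0\}}.
\]
\end{Definition}

The next lemma is essentially contained in \cite{CR}. It holds on any interval $[t,T]$ with the
same constant.

\begin{Lemma}\label{le:apriori}
Assume {\bf(S)}. A solution of \eqref{eq:main} satisfies $\kappa\le\frac L\eta|f(Y,Z)|$, so it
is an $\varepsilon$-solution for all $\varepsilon\ge0$. Every $\varepsilon$-solution satisfies
\[
\|(Y-\cY^\xi,Z)\|_{[0,T]}+\NB2{f(Y,Z)}+\NB2\kappa\le C.
\]
\end{Lemma}

\begin{proof}
By convexity and mollification, $\phi(Y)-\int\nabla\phi(Y)\cdot\mathrm dY$ is non-decreasing.
For a solution, \eqref{eq:tanaka} therefore gives $\nabla\phi(Y)\cdot(\gamma\kappa-f)\le0$ a.e.\
on $\{\phi(Y)=0\}$, which is the first claim. For an $\varepsilon$-solution, $X=Y-\cY^\xi$
vanishes at $T$ and
\[
|\mu(X)|+|f(Y,Z)|+\kappa\le C(|f^\xi|+|X|+|\zeta(X)|).
\]
It\^o's formula for $e^{ct}|X_t|^2$, with $c$ large, yields
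$|X_\tau|^2+\E_\tau\int_\tau^T|\zeta(X)|^2\ud t\le C\,\E_\tau\int_\tau^T|f^\xi|^2\ud t$.
\end{proof}

We also need a probabilistic form of the $L^1$-contraction property of obstacle problems, which
goes back to Brezis and Strauss \cite{BS} in the elliptic case.

\begin{Lemma}\label{le:scalar}
Let $u\in\LP2(\cF_{t_1})$ with $u\le0$, and let $g\in\BP1$ be real valued on $I$. There is a
unique pair $(U,\ell)$ with $\ell\in\BP1$ and
\[
U_t=\E_t\Big[u-\int_t^{t_1}(g_s+\ell_s)\ud s\Big]\le0,\qquad\ell\ge0,\qquad\ell\,U=0.
\]
It satisfies $\ell\le g^-$. If $(U',\ell')$ corresponds to $(u,g')$, then for every stopping
time $\tau$ valued in $I$,
\begin{equation}\label{eq:L1}
|U_\tau-U'_\tau|+\E_\tau\int_\tau^{t_1}|\ell-\ell'|\ud t\le\E_\tau\int_\tau^{t_1}|g-g'|\ud t.
\end{equation}
\end{Lemma}

\begin{proof}
1. Let $X=U-U'$. It is bounded and $\mu(X)=g-g'+\ell-\ell'\in\BP1$, so $\zeta(X)\in\HP2$. Where
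$X>0$ we have $U'<0$ and $\ell'=0$, and symmetrically where $X<0$. So
$\mathrm{sgn}(X)(\ell-\ell')=|\ell-\ell'|$ on $\{X\neq0\}$. By \eqref{eq:tanaka},
$\1_{\{X=0\}}|\mu(X)|\ud t\le\mathrm d\cL^++\mathrm d\cL^-$. Adding the formulas for $X^+$ and
$X^-$,
\[
\mathrm d|X|\ge(|\ell-\ell'|-|g-g'|)\ud t+\mathrm{sgn}(X)\zeta(X)\ud W.
\]
This proves \eqref{eq:L1} and uniqueness.

2. For bounded $g$, by \cite{EKPPQ}, there is a continuous, non-decreasing, square integrable
process $\mathcal K$ such that
$U_t=\E_t[u-\int_t^{t_1}(g\ud s+\mathrm d\mathcal K)]\le0$ and $\int U\ud\mathcal K=0$. By
\eqref{eq:tanaka}, $g\ud t+\mathrm d\mathcal K\le0$ on $\{U=0\}$, so
$\mathrm d\mathcal K=\ell\ud t$ with $\ell\le g^-$. In general, truncate $g$. By \eqref{eq:L1},
the resulting pairs converge in $L^1(\mathrm dt\otimes\mathrm d\mathbb P)$, and all the required
properties pass to the limit along a subsequence converging a.e.
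\end{proof}

\subsection{A stability result}

The estimate of this section is needed under {\bf(R2)} and {\bf(R3)} only. Let $\rho$ be a
smooth even probability density, supported in the closed unit ball and positive in its
interior. Put $\phi_s=\phi*s^{-d}\rho(\cdot/s)$, and set $\omega\equiv1$ under {\bf(R3)}. Then
$\phi_s$ is convex and
\begin{equation}\label{eq:moll}
0\le\phi_s-\phi\le\tfrac12Ls^2,\qquad|\nabla\phi_s-\nabla\phi|\le Ls\min\{1,\omega(s)\},\qquad
|\nabla^3\phi_s|\le C\omega(s)/s.
\end{equation}
Since $0\le\nabla^2\phi\le L\,\mathrm{Id}$ a.e.\ and $|\nabla\rho|\le C\rho(\cdot/2)$, we also
have
\begin{equation}\label{eq:moll2}
|\nabla^2\phi_s\,z|^2\le L\,\nabla^2\phi_s[z,z],\qquad
|\nabla^3\phi_s[\cdot,z,z]|\le Cs^{-1}\nabla^2\phi_{2s}[z,z].
\end{equation}

\begin{Proposition}\label{pr:stab}
Assume {\bf(S)}, and {\bf(R2)} or {\bf(R3)}. There are $\theta,m_0,h_0\in(0,\frac16)$ with the
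following property. Set $h(m)=h_0$ under {\bf(R2)} and $h(m)=h_0/\log(1/m)$ under {\bf(R3)}.
Let $0<m\le m_0$, let $I=[t_0,t_1]$ satisfy $|I|\le h(m)$, and let $(Y,Z,\kappa)$,
$(Y',Z',\kappa')$ be $m^2$-solutions. Then
\[
\|Y_{t_1}-Y'_{t_1}\|_\infty\le\theta m\quad\Longrightarrow\quad\|(Y-Y',Z-Z')\|_I\le m.
\]
\end{Proposition}

\begin{proof}
We choose $\theta$ small, then $m_0$, then $h_0$. The constants $C$ do not depend on them.

\smallskip\noindent
1.a \emph{Normalisation.} By \eqref{eq:lin} and Lemma \ref{le:apriori},
$m':=\|(Y-Y',Z-Z')\|_I\le3\theta m_0+C\sqrt{h_0}\le m_0$. If $m'>m$, the hypotheses remain true
with $m'$ in place of $m$. So it suffices to reach a contradiction when $m'=m$. Put
\[
v=(Y-Y')/m,\qquad\nu=(\kappa-\kappa')/m,\qquad n=\nabla\phi(Y),\qquad x=n\cdot v,
\]
and write $\gamma$ for $\gamma(t,Y_t)$. Then $\|(v,\zeta(v))\|_I=1$, $|v_{t_1}|\le\theta$ and
\[
\mu(v)=\gamma\nu+q,\qquad|q|\le L(1+|\zeta(v)|+\kappa').
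\]
If $\nu>0$, then $\phi(Y)\ge0$ and convexity gives $mx\ge\phi(Y)-\phi(Y')\ge-m^2$. If $\nu<0$,
then $\phi(Y')\ge0$ and $mx\le\phi(Y)-\phi(Y')+Lm^2\le(1+L)m^2$. Hence
\begin{equation}\label{eq:sign}
x\nu\ge0\ \text{ on }\{|x|>(1+L)m\},\qquad\text{and}\qquad|\phi(Y)|\le Lm\ \text{ on }\{\nu\ne0\}.
\end{equation}

\noindent
1.b \emph{Scales.} Let $r_j=2^{-j}$ and $s_j=\theta r_j$, and define $N\ge1$ by
$s_{N+1}<m\le s_N$. Set $\varpi=\theta+\sum_{j\ge0}\omega(s_j)$ under {\bf(R2)} and
$\varpi=\theta$ under {\bf(R3)}. In both cases $\varpi\to0$ as $\theta\to0$, and we assume
$\varpi\le1$. The numbers
\[
w_j=(1+L)\big(s_j\omega(s_j)+m\big),\qquad0\le j\le N,
\]
are non-increasing, and $w_j\le Cs_j$. Let $K=m+\NB1{f(Y,Z)}+\NB1{f(Y',Z')}$. For $m_0$ and
$h_0$ small,
\begin{equation}\label{eq:small}
|I|\le\theta^2,\qquad K\le\theta^2,\qquad\sum_{j=0}^N\min\{K,\omega(s_j)\}\le\theta^2.
\end{equation}
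Under {\bf(R2)} this follows from $K\le m+C\sqrt{h_0}$ and dominated convergence. Under
{\bf(R3)} it follows from $K\le m+2Lh(m)$ and $N\le\log_2(1/m)$, and the last inequality reads
$(N+1)K\le\theta^2$. In particular $\NB1q\le C\theta$ and $\NB1{\kappa+\kappa'}\le CK\le C\theta^2$.

\smallskip\noindent
2. \emph{Curvature after the first contact.} Fix a stopping time $\tau$ valued in $I$ and let
\[
\sigma=\inf\{t\ge\tau:\phi(Y_t)\vee\phi(Y'_t)\ge0\}\wedge t_1,\qquad
[V]_p=\Big\|\E_\sigma\int_\sigma^{t_1}|V|^p\ud t\Big\|_\infty^{1/p}\le\NB pV.
\]
On $\{\sigma<t_1\}$ we have $\phi(Y_\sigma)\ge-Lm$, while $\phi(Y_{t_1})\le m^2$. It\^o's
formula for $\phi_s(Y)$ and \eqref{eq:moll} give
\begin{equation}\label{eq:curv}
\E_\sigma\int_\sigma^{t_1}\nabla^2\phi_s(Y)[Z,Z]\ud t\le C(s^2+K).
\end{equation}
Let $n_j=\nabla\phi_{s_j}(Y)$ and $x_j=n_j\cdot v$. Then $|x_j-x|\le w_j$ and
$|\zeta(n_j)|\le C|Z|$. It\^o's formula, \eqref{eq:moll}, \eqref{eq:moll2} and \eqref{eq:curv}
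yield
\begin{equation}\label{eq:nj}
[\zeta(n_j)]_2\le C(s_j+\sqrt K),\qquad
[\mu(n_j)]_1\le C\Big(K+s_j+\frac{\min\{K,\omega(s_j)\}}{s_j}\Big).
\end{equation}
By \eqref{eq:small}, we deduce
\begin{equation}\label{eq:E1}
\sum_{j=0}^Nr_j\big([\mu(n_j)]_1+[\zeta(n_j)]_2\big)\le C\theta.
\end{equation}

\noindent
3.a \emph{Regularised directions.} Put $\gamma_0=0$. For $1\le j\le N$, under {\bf(R3)}, let
$\gamma_j=H(t,Y)n_j$. Under {\bf(R2)}, let $c=\eta/(8L^2)$, and let $\gamma_j$ be the value at
$(t,Y_t)$ of the field $\gamma$ mollified in space at scale $cr_j$ and over past times at scale
$(cr_j)^2$. Here the field is extended to negative times by its value at time $0$, so $\gamma_j$
is adapted. In both cases,
\[
|\gamma_j-\gamma|\le Cr_j,\qquad|\zeta(\gamma_j)|\le C|Z|,\qquad[\mu(\gamma_j)]_1\le C2^j.
\]
For $\theta$ small, \eqref{eq:sign} and {\bf(S)}(iv) show that, on $\{\nu\ne0\}$, we have
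$n_j\cdot\gamma\ge\eta/2$ for $j\ge0$ and $n_j\cdot\gamma_j\ge\eta/2$ for $j\ge1$. Let
$\hat\gamma_j=\gamma_j-\gamma_{j-1}$. Under {\bf(R3)}, $\hat\gamma_j=H(n_j-n_{j-1})$ for
$j\ge2$, so \eqref{eq:nj} gives the better bounds
\begin{equation}\label{eq:R3}
[\zeta(\hat\gamma_j)]_2\le C(r_j+\sqrt K),\qquad[\mu(\hat\gamma_j)]_1\le C(1+K/s_j),
\qquad1\le j\le N.
\end{equation}

\noindent
3.b \emph{Approximate projections along $\gamma$.} Fix a smooth function $\iota$ on $\R$, bounded
with bounded derivatives, such that $\iota(u)=1/u$ for $u\ge\eta/2$. Define $Q_0=\mathrm{Id}$
and, for $1\le j\le N$,
\[
P_j=\iota(n_j\cdot\gamma_j)\,Q_{j-1},\qquad b_j=-P_j\hat\gamma_j,\qquad Q_j=Q_{j-1}+b_jn_j^\dagger.
\]
On $\{\nu\ne0\}$ we have $Q_j\gamma_j=Q_{j-1}\gamma_{j-1}=\dots=0$. Next, write
$Q_j=Q_{j-1}(\mathrm{Id}+E_j)$ with $E_j=-\iota(n_j\cdot\gamma_j)\hat\gamma_jn_j^\dagger$. Then
$|E_j|\le Cr_j$, $|\zeta(E_j)|\le C|Z|$ and, using \eqref{eq:E1}, $[\mu(E_j)]_1\le C2^j$. As
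$\prod_j(1+Cr_j)<\infty$, the product rule gives successively
\[
|Q_j|\le C,\qquad|\zeta(Q_j)|\le Cj|Z|,\qquad[\mu(Q_j)]_1\le C2^j.
\]
The same three bounds hold for $P_j$, and $|P_j-P_i|\le Cr_i$ for $i\le j$. It follows that
\begin{equation}\label{eq:bj}
|Q_j\gamma|\le Cr_j\ \text{ on }\{\nu\neq0\},\qquad|b_j|\le Cr_j,\qquad
[\mu(b_j)]_1\le C\big([\mu(\hat\gamma_j)]_1+j\big),
\end{equation}
and that $|\zeta(b_i)+P_j\zeta(\hat\gamma_i)|\le C\,i\,r_i|Z|$ for $i\le j$. The sum of the
$\hat\gamma_i$ telescopes, so
\begin{equation}\label{eq:tele}
|\zeta(b_j)|+\Big|\sum_{i=1}^j\zeta(b_i)\Big|\le C|Z|.
\end{equation}

\noindent
3.c Let $\Delta_j=|\zeta(x_j)-\zeta(x_N)|$ and $\Delta=\max_{0\le j\le N}\Delta_j$. We claim that
\begin{equation}\label{eq:E2}
\sum_{j=1}^Nw_{j-1}[\mu(b_j)]_1+\sum_{j=1}^N[\zeta(b_j)]_2[\Delta_j]_2+[\Delta]_2\le C\varpi.
\end{equation}
Note that $\Delta_j\le Cs_j|\zeta(v)|+|\zeta(n_j)-\zeta(n_N)|$ and
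$[\Delta]_2^2\le\sum_j[\Delta_j]_2^2$. Under {\bf(R2)}, the claim follows from $m2^N\le\theta$
and
\[
[\mu(b_j)]_1\le C2^j,\qquad[\zeta(b_j)]_2\le C,\qquad[\Delta_j]_2\le C(s_j+\omega(s_j)).
\]
Under {\bf(R3)}, it follows from $(N+1)K\le\theta^2$ and the bounds, given by \eqref{eq:nj},
\eqref{eq:R3} and step 3.b,
\[
[\mu(b_j)]_1\le C(j+K/s_j),\qquad[\zeta(b_j)]_2\le C(jr_j+\sqrt K),\qquad
[\Delta_j]_2\le C(s_j+\sqrt K).
\]

\noindent
4. \emph{The test function.} Let $M=\theta^{-1/2}$, and let $A$ be a large constant independent
of $\theta$. For $0\le j\le N$, set $G_j=Q_jv=v+\sum_{i=1}^jb_ix_i$ and
\[
F_j^\pm=|G_j|^2+Mx_j^2\pm Ar_jx_j-5A\sum_{i=j}^{N-1}r_iw_i,\qquad
F_j=F_j^+\vee F_j^-,\qquad F=\max_{0\le j\le N}F_j.
\]
Since $Mw_j\le Cr_j$, we have for $j<N$
\[
\big||G_j|^2-|G_{j+1}|^2\big|+M|x_j^2-x_{j+1}^2|\le Cr_j(|x|+w_j).
\]
Moreover $r_j|x_j|-r_{j+1}|x_{j+1}|$ differs from $\frac12r_j|x|$ by at most $\frac32r_jw_j$. So,
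for $A$ large,
\[
Ar_j\big(\tfrac14|x|-7w_j\big)\le F_j-F_{j+1}\le Ar_j\big(|x|-3w_j\big).
\]
Consequently, on $\{F=F_j\}$,
\begin{equation}\label{eq:active}
|x|\ge3w_j\ \text{ if }j<N,\qquad\text{and}\qquad|x_i|\le29\,w_{i-1}\ \text{ for }1\le i\le j.
\end{equation}

\noindent
5. \emph{Its drift.} We bound $\mu(F_j^\pm)$ from below on $\{F=F_j^\pm\}$. On this set
$\pm x_j=|x_j|$. With $p=2Mx_j\pm Ar_j$ and
$R_i=\mu(n_i)\cdot v+\mathrm{Tr}(\zeta(n_i)^\dagger\zeta(v))$, It\^o's formula gives
\begin{align*}
\mu(F_j^\pm)&=2G_j\cdot\mu(G_j)+p\,\mu(x_j)+|\zeta(G_j)|^2+M|\zeta(x_j)|^2,\\
\mu(x_j)&=n_j\cdot(\gamma\nu+q)+R_j,\\
\mu(G_j)&=Q_j(\gamma\nu+q)+\sum_{i=1}^j\big(b_iR_i+x_i\mu(b_i)+\zeta(b_i)\zeta(x_i)^\dagger\big),\\
\zeta(G_j)&=\zeta(v)+\sum_{i=1}^j\big(b_i\zeta(x_i)+x_i\zeta(b_i)\big).
\end{align*}
5.a The terms containing $\nu$ add up to $\nu\,(2G_j\cdot Q_j\gamma+p\,n_j\cdot\gamma)$. If
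$j<N$ and $\nu\ne0$, then $\nu$, $x$, $x_j$ and $p$ have the same sign, by \eqref{eq:sign} and
\eqref{eq:active}. By \eqref{eq:bj}, the sum is then at least $|\nu|r_j(A\eta/2-C)$, with $C$
independent of $A$. We fix $A$ so that this is non-negative, and from now on $C$ may depend on
$A$. By \eqref{eq:active}, $|p|\le Cr_j$ if $j\ge1$, and $|p|\le CM$ if $j=0$. So for $j=N$ the
sum is at least $-Cr_N|\nu|\ge-C(\kappa+\kappa')/\theta$.

\smallskip\noindent
5.b By \eqref{eq:bj}, \eqref{eq:tele} and \eqref{eq:active},
$|\zeta(G_j)-\zeta(v)|\le C(|\zeta(x_j)|+\Delta+\theta|Z|)$. Replacing each $\zeta(x_i)$ by
$\zeta(x_N)$ and using \eqref{eq:tele}, we also get
\[
\Big|\sum_{i=1}^j\zeta(b_i)\zeta(x_i)^\dagger\Big|\le\sum_{i=1}^N|\zeta(b_i)|\Delta_i
+C|Z|\big(|\zeta(x_j)|+\Delta\big).
\]
For $\theta$ small, $M|\zeta(x_j)|^2$ absorbs $C|\zeta(x_j)|^2+C|Z||\zeta(x_j)|$ up to
$C|Z|^2/M$. Altogether, $\mu(F_j^\pm)\ge\frac12|\zeta(v)|^2-C\mathcal R$ on $\{F=F_j^\pm\}$,
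where
\begin{align*}
\mathcal R={}&\frac{\kappa+\kappa'}\theta+M\Big(|q|+\sum_{i=0}^Nr_i|R_i|\Big)+\frac{|Z|^2}M\\
&+\sum_{i=1}^N\big(w_{i-1}|\mu(b_i)|+|\zeta(b_i)|\Delta_i\big)+\Delta^2+\Delta|Z|.
\end{align*}
Step 1.b, \eqref{eq:E1} and \eqref{eq:E2} give $[\mathcal R]_1\le C(\sqrt\theta+\varpi)$.

\smallskip\noindent
6. \emph{Conclusion.} Order the processes $F_j^\pm$ arbitrarily. By repeated use of
\eqref{eq:tanaka}, $\mathrm dF$ is the differential of the first one attaining the maximum, plus
a non-negative measure. All the martingale parts are square integrable. Since
$|v|^2-C\theta\le F_0\le F\le CM|v|$ and $M|v_{t_1}|\le\sqrt\theta$, step 5 yields
\[
|v_\sigma|^2+\E_\sigma\int_\sigma^{t_1}|\zeta(v)|^2\ud t\le C(\sqrt\theta+\varpi).
\]
On $[\tau,\sigma)$ we have $\nu=0$. It\^o's formula for $|v|^2$ and $\NB1q\le C\theta$ then give
the same bound with $\tau$ in place of $\sigma$. As $\tau$ is arbitrary,
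$1=\|(v,\zeta(v))\|_I^2\le C(\sqrt\theta+\varpi)$, which is false for $\theta$ small.
\end{proof}

\section{Existence and uniqueness in a regular setting}\label{se:main}

We first solve the equation in a $C^3$ domain by a contraction. Rougher domains are then
approximated from outside.

\subsection{Domains of class $C^3$}

\begin{Theorem}\label{th:C3}
Under {\bf(S)} and {\bf(R1)}, equation \eqref{eq:main} has a unique solution in
$\SP2\times\HP2\times\HP2$. It belongs to $\SP2\times\BP2\times\BP2$.
\end{Theorem}

\begin{proof}
The last claim follows from Lemma \ref{le:apriori}. Suppose that there is a unique solution on
$[t_1,T]$, which is trivial for $t_1=T$, and call $\xi_1$ its value at $t_1$. It suffices to
extend it uniquely to any $I=[t_0,t_1]$ with $|I|\le h$, for some $h\in(0,1)$ independent of
$t_1$.

Let $\bar Y_t=\E_t[\xi_1]$ and $\bar Z=\zeta(\bar Y)$. By convexity, $\phi(\bar Y)\le0$. Lemma
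\ref{le:apriori} and \eqref{eq:lin} give $\|(\bar Y-\cY^\xi,\bar Z)\|_I\le C$, hence
$\NB2{f(\bar Y,\bar Z)}\le C$.

\smallskip\noindent
1. \emph{The map.} Set
\[
g(y,z)=\tfrac12\nabla^2\phi(y)[z,z]-\nabla\phi(y)\cdot f(y,z),\qquad
\tilde\gamma=\gamma/\max\{\gamma\cdot\nabla\phi,\eta\}.
\]
The field $\tilde\gamma$ is bounded and Lipschitz. Let $(y,z)$ be progressively measurable, with
$y$ continuous and $\|(y-\bar Y,z-\bar Z)\|_I\le1$. Let $(U,\ell)$ be given by Lemma
\ref{le:scalar} for the data $\phi(\xi_1)$ and $g(y,z)$. As $\phi$ is convex,
$\ell\le L|f(y,z)|$. Define $\Gamma(y,z)=(Y,Z)$ by
\[
Y_t=\xi_1+\int_t^{t_1}\big(f(y,z)-\tilde\gamma(y,z)\ell\big)\ud s-\int_t^{t_1}Z\ud W.
\]
By \eqref{eq:lin}, $\|(Y-\bar Y,Z-\bar Z)\|_I\le C_1\sqrt h$. By Lemma \ref{le:apriori}, we may
choose $C_1$ so that every solution on $[t_0,T]$ obeys the same bound. Take $h$ such that
$C_1\sqrt h\le h^{1/4}$. Then $\Gamma$ maps the closed ball $\mathcal B$ of centre
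$(\bar Y,\bar Z)$ and radius $C_1\sqrt h$ into itself.

\smallskip\noindent
2. \emph{The first contact.} Put $\bar g=\frac12\nabla^2\phi(\bar Y)[\bar Z,\bar Z]\ge0$. The
pair $(\phi(\bar Y),0)$ solves the scalar problem with data $\phi(\xi_1)$ and $\bar g$. On
$\mathcal B$ we have $\NB1{g(y,z)-\bar g}\le C_2\sqrt h$. By \eqref{eq:L1},
$|U-\phi(\bar Y)|\le C_2\sqrt h$, and therefore
\begin{equation}\label{eq:layer}
\ell=0\quad\text{on }\{\phi(\bar Y)<-C_2\sqrt h\}.
\end{equation}
Given $\tau$, let $\sigma=\inf\{t\ge\tau:\phi(\bar Y_t)\ge-C_2\sqrt h\}\wedge t_1$. Then
\begin{equation}\label{eq:gbar}
\E_\sigma\int_\sigma^{t_1}\bar g\ud t=\E_\sigma[\phi(\xi_1)]-\phi(\bar Y_\sigma)\le C_2\sqrt h.
\end{equation}

\noindent
3.a \emph{Contraction.} Let $\omega_3$ be the modulus of continuity of $\nabla^3\phi$ and
$s=h^{1/4}$. For a unit vector $e$, expand the inequalities $\nabla^2\phi(y\pm se)[z,z]\ge0$ to
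first order in $s$. As in Glaeser's inequality, this gives
\begin{equation}\label{eq:glaeser}
|\nabla^3\phi(y)[e,z,z]|\le s^{-1}\nabla^2\phi(y)[z,z]+\omega_3(s)|z|^2.
\end{equation}
Let $(y,z),(y',z')\in\mathcal B$ be at distance $m$, and put
$a=|z-\bar Z|+|z'-\bar Z|+\sqrt h|\bar Z|$, so that $\NB2a\le C\sqrt h$. The segment $[y,y']$
lies within distance $s$ of $\bar Y$. Using \eqref{eq:glaeser} at $(\bar Y,\bar Z)$ and
$|\nabla^2\phi(\bar Y)\bar Z|^2\le2L\bar g$, we obtain
\begin{align*}
|g(y,z)-g(y',z')|\le{}&C|y-y'|\big(1+|f(y,z)|+s^{-1}\bar g+\omega_3(s)|\bar Z|^2+a|\bar Z|+a^2\big)\\
&+C|z-z'|\big(1+\sqrt{\bar g}+a\big).
\end{align*}
By \eqref{eq:layer}, $\ell=\ell'=0$ on $[\tau,\sigma)$. So \eqref{eq:L1} at time $\sigma$,
\eqref{eq:gbar} and the Cauchy--Schwarz inequality give
\[
\E_\tau\int_\tau^{t_1}|\ell-\ell'|\ud t\le\E_\tau\int_\sigma^{t_1}|g(y,z)-g(y',z')|\ud t
\le C(s+\omega_3(s))\,m.
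\]
3.b The $\BP1$ norms of $f(y,z)-f(y',z')$ and of $(\tilde\gamma(y,z)-\tilde\gamma(y',z'))\ell$
are at most $C\sqrt h\,m$. For the second one, use $\NB1\ell\le C\sqrt h$ if $\gamma$ does not
depend on $z$, and $\ell\le L^2$ if $|f|\le L$. By \eqref{eq:lin},
$\|\Gamma(y,z)-\Gamma(y',z')\|_I\le C(s+\omega_3(s))m$. For $h$ small, $\Gamma$ thus has a
unique fixed point $(Y,Z)$ in $\mathcal B$.

\smallskip\noindent
4. \emph{Fixed points and solutions.} By \eqref{eq:layer}, $|\phi(Y)|\le C\sqrt h\le\eta$ on
$\{\ell>0\}$ for $h$ small, so $\tilde\gamma(Y,Z)\cdot\nabla\phi(Y)=1$ there. Hence $\phi(Y)$ and
$U$ have the same drift $g(Y,Z)+\ell$ and the same terminal value, and $\phi(Y)=U$. With
$\kappa=\ell/\max\{\gamma\cdot\nabla\phi,\eta\}$, we get a solution on $[t_0,T]$.

Conversely, any solution on $[t_0,T]$ lies in $\mathcal B$, and
$(\phi(Y),\kappa\,\gamma\cdot\nabla\phi)$ solves the scalar problem with data $\phi(\xi_1)$ and
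$g(Y,Z)$. So $(Y,Z)$ is the fixed point, and $\kappa$ is determined by $\ell$.
\end{proof}

\subsection{General case}

\begin{Theorem}\label{th:main}
Under {\bf(S)} and any one of {\bf(R1)}, {\bf(R2)}, {\bf(R3)}, equation \eqref{eq:main} has a
unique solution in $\SP2\times\HP2\times\HP2$. It belongs to $\SP2\times\BP2\times\BP2$.
\end{Theorem}

\begin{proof}
It remains to treat {\bf(R2)} and {\bf(R3)}.

1. We iterate Proposition \ref{pr:stab}, as in Osgood's uniqueness criterion. Let
$m_i=\theta^im_0$. In both cases $\sum_ih(m_i)=\infty$. Given $i$, choose $i'$ with
$\sum_{l=i}^{i'}h(m_l)\ge T$. Cover $[0,T]$, backward from $T$, by intervals of lengths at most
$h(m_{i'}),h(m_{i'-1}),\dots,h(m_i)$. Applying the proposition on each in turn, we see that any
two $m_{i'}^2$-solutions satisfy
\begin{equation}\label{eq:cauchy}
\|(Y-Y',Z-Z')\|_{[0,T]}\le\sum_{l\ge i}m_l\le2m_i.
\end{equation}
By Lemma \ref{le:apriori}, $(Y,Z)$ is therefore unique. So is $\gamma\kappa$, and hence $\kappa$.

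2. For $r$ small, $\phi^r=\phi_r-Lr^2$ satisfies $\phi-Lr^2\le\phi^r\le\phi$, and its derivatives
of all orders are bounded. The data $(\phi^r,\xi,f,\gamma)$ satisfy {\bf(S)} with $\eta/2$ in
place of $\eta$, and {\bf(R1)}. Let $(Y^r,Z^r,\kappa^r)$ be the solution given by Theorem
\ref{th:C3}. By Lemma \ref{le:apriori}, it is an $Lr^2$-solution for the original data. By
\eqref{eq:cauchy}, $(Y^r,Z^r)$ converges as $r\to0$ to some $(Y,Z)$, for the distance given by
$\|\cdot\|_{[0,T]}$, and $\phi(Y)\le0$.

The family $(\kappa^r)$ is bounded in $\HP2$, so it converges weakly to some $\kappa\ge0$ along
a sequence. Since $\gamma(Y^r)\to\gamma(Y)$ uniformly, $\gamma(Y^r)\kappa^r$ converges weakly to
$\gamma(Y)\kappa$, and \eqref{eq:main}(i) follows. Finally,
\[
\E\int_0^T\kappa|\phi(Y)|\ud t=\lim\E\int_0^T\kappa^r|\phi(Y^r)|\ud t
\le\lim Lr^2\,\E\int_0^T\kappa^r\ud t=0.\qedhere
\]
\end{proof}

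\begin{Corollary}\label{co:bounded}
Let $\cD$ be bounded and convex, with $C^{1,1}$ boundary and unit outward normal $\mathfrak n$.
Let $f$ and $H$ be progressively measurable and uniformly Lipschitz in $(y,z)$, with
$f(\cdot,0,0)\in\BP2$, $H$ bounded, and $H\mathfrak n\cdot\mathfrak n\ge\eta$ on $\partial\cD$.
Assume one of the following, with deterministic bounds:
\begin{enumerate}[i)]
\item $\partial\cD$ is $C^3$, and either $H=H(t,y)$ or $f$ is bounded;
\item $\partial\cD$ is $C^{2,\alpha}$ for some $\alpha>0$, and $H=H(t,y)$ is
$\frac12$-H\"older in $t$;
\item $H=H(t,y)$ is $C^{1,2}$ with bounded derivatives, and $f$ is bounded.
\end{enumerate}
Then \eqref{eq:H} has a unique solution for every $\cF_T$-measurable $\xi$ valued in $\bar\cD$.
\end{Corollary}

\begin{proof}
Let $\mathfrak j$ be the gauge of $\cD$ with respect to an interior point. Let $\chi$ be smooth,
convex and non-decreasing, constant near $0$, with $\chi(u)=u-1$ for $u\ge\frac34$. By
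homogeneity, $\phi=\chi\circ\mathfrak j$ has the regularity of $\partial\cD$, uniformly on
$\R^d$. As $\xi$ is bounded, {\bf(S)}(ii)--(iii) hold, and {\bf(S)}(iv) follows from Remark
\ref{re:hyp}. Theorem \ref{th:main} applies.
\end{proof}

\begin{Remark}\label{re:open}
Consider a bounded domain under Assumption {\bf(SB)} of \cite{CR}. Theorem \ref{th:main} removes
\eqref{eq:exp} unless, at the same time, the driver is unbounded and the curvature is continuous
but not Dini continuous. We do not know whether \eqref{eq:exp} is needed in this remaining case.
\end{Remark}

\section{Counter-examples to uniqueness}\label{se:counter}

In this section $k=1$. The examples concern uniqueness only.

\subsection{Domains that are not $C^{1,1}$}

\begin{Theorem}\label{th:C1a}
For every $\alpha\in(0,1)$, there are a bounded convex $C^{1,\alpha}$ domain $\cD\subset\R^3$
containing $0$ and a bounded driver $f(t,W_t,y,z)$, uniformly Lipschitz in $(y,z)$, such that
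\eqref{eq:H} has two solutions for $H(y)=yy^\dagger$ and $\xi=(\cos W_T,\sin W_T,0)$.
\end{Theorem}

Here the reflection is radial, and $H\mathfrak n\cdot\mathfrak n=(y\cdot\mathfrak n)^2$ is
bounded away from $0$ on $\partial\cD$. So $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ in
Corollary \ref{co:bounded}(iii). The same mechanism applies to the Markovian switching systems
for which existence is proved in \cite[Section 4.1]{CR} and \cite{DFH}.

\begin{Theorem}\label{th:switch}
There is a bounded driver $f(t,W_t,y,z)$, uniformly Lipschitz in $(y,z)$, such that the
following system in $\R^3$, with $\xi=(-1,0,0)$, has two bounded solutions $(Y,Z,\Psi)$:
\[
\left\{\begin{aligned}
&Y_t=\xi+\int_t^T\big(f(s,W_s,Y_s,Z_s)+\Psi_s\big)\ud s-\int_t^TZ_s\ud W_s,\\
&Y^i\ge\max_{l\ne i}Y^l-1,\qquad\Psi^i\ge0,\qquad\Psi^i\big(Y^i-\max_{l\ne i}Y^l+1\big)=0.
\end{aligned}\right.
\]
\end{Theorem}

Both proofs use a positive process $S$ that vanishes at time $T$ and whose drift is large only
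when $W$ lies in a prescribed periodic set. Fix $\beta\in[\frac12,1)$ and a large integer $j_0$.
The constants below do not depend on $j_0$. For $j\ge j_0$, let $t_j=T-2^{-j(1/\beta-1)}$, and
put $\lambda=2^{j-2}$ on $[t_j,t_{j+1})$. Rescaling a fixed profile, choose a smooth
non-increasing function $V$ on $[0,T)$, constant on $[0,t_{j_0}]$, such that
\[
V(t_j)=2^{-j/\beta},\qquad V'(t_j)=0,\qquad|V'|\le C2^{-j}\ \text{ and }\ |V''|\le C
\ \text{ on }[t_j,t_{j+1}].
\]
Let $p\ge0$ be smooth and $2\pi$-periodic, with mean $1$ and support in
$[\frac1{64},\frac1{32}]+2\pi\mathbb Z$. Let $\psi$ be periodic with $\frac12\psi''=1-p$. Set
\[
S=V-\lambda^{-2}V'\psi(\lambda W),\qquad S_T=0,
\]
where terms containing $V'$ are read as $0$ on $[0,t_{j_0}]$. This process is continuous, and
$\frac12V\le S\le2V\le\frac12$ for $j_0$ large. We have
$\mu(S)=V'p(\lambda W)-\lambda^{-2}V''\psi(\lambda W)$ and
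$\zeta(S)=-\lambda^{-1}V'\psi'(\lambda W)$. Since $4^{-j}\le2^{-j/\beta}$,
\begin{equation}\label{eq:S}
|\zeta(S)|\le CS,\qquad|\mu(S)|\le CS+|V'|\,p(\lambda W)\le C.
\end{equation}
Given two pairs $(Y,Z)$ and $(Y',Z')$ with $D:=|Y-Y'|+|Z-Z'|>0$ on $[0,T)$, we put
\[
\pi_t(y,z)=\min\big\{1,(|y-Y_t|+|z-Z_t|)/D_t\big\}.
\]
If $|e|\le CD$, then $e\,\pi$ is uniformly Lipschitz in $(y,z)$, vanishes at $(Y,Z)$, and equals
$e$ at $(Y',Z')$. All processes in the next two proofs are functions of $(t,W_t)$.

\begin{proof}[Proof of Theorem \ref{th:C1a}]
1. \emph{The domain.} Take $\beta=(1+\alpha)/2$. Let $\chi\ge0$ be smooth, supported in
$(\frac14,4)$ and equal to $1$ on $[\frac12,2]$. The function
\[
\Xi(\vartheta,u)=\sum_{i\ge0}4^{-i}\chi(2^iu)\cos(2^i\vartheta),\qquad u\ge0,
\]
vanishes for $u\ge4$. For $u>0$ it satisfies $|\Xi|\le Cu^2$, $|\nabla\Xi|\le Cu$ and
$|\nabla^2\Xi|\le C$. For $(x,s)\in\mathbb C\times\R=\R^3$ and $\delta>0$, set
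\[
G(x,s)=|x|^2+|s|^{2\beta}+\delta\,\chi(|x|)\,\Xi(\arg x,|s|^\beta).
\]
Then $G$ is $C^1$ and, for $s\ne0$,
\[
\nabla^2_{xx}G=2\,\mathrm{Id}+O(\delta),\qquad\nabla_x\partial_sG=O(\delta)|s|^{\beta-1},\qquad
\partial_s^2G=(2\alpha\beta+O(\delta))|s|^{2\beta-2}.
\]
We fix $\delta$ so small that this Hessian is positive definite. Then $G$ is convex. Also
$|\nabla^2G|\le C(1+|s|^{\alpha-1})$, so $\nabla G$ is locally $\alpha$-H\"older: to compare two
points at distance $r$ on the same side of $\{s=0\}$, first move both by $r$ away from that
plane. We take $\cD=\{G<1\}$.

2. \emph{Two boundary processes.} Let $R=(1-S^{2\beta}-\delta\,\Xi(W,S^\beta))^{1/2}$, which lies
in $[\frac12,2]$ for $j_0$ large. The processes
\[
Y=(e^{\mathrm iW},0),\qquad Y'=(Re^{\mathrm iW},S)
\]
stay on $\partial\cD$ and end at $\xi$. Let $Z=\zeta(Y)$ and $Z'=\zeta(Y')$. By \eqref{eq:S},
$\mu(R)$ and $\zeta(R)$ are bounded, and
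$2R\zeta(R)=-\delta\,\partial_\vartheta\Xi(W,S^\beta)+O(S)$. Since $D\ge S+|\zeta(R)|$, we get
$|\partial_\vartheta\Xi(W,S^\beta)|\le CD$.

On $[t_j,t_{j+1})$ we have $2^{-j-2}\le S^\beta\le2^{-j+1}$. So only the indices
$j-2\le i\le j+3$ contribute to $\Xi$, and $\chi(2^iS^\beta)=1$ for at least one of them. Where
$p(\lambda W)\ne0$, all of them satisfy $\sin(2^iW)\ge\sin\frac1{64}$. Hence
$|V'|p(\lambda W)\le C|\partial_\vartheta\Xi(W,S^\beta)|$, and \eqref{eq:S} gives
$|\mu(S)|\le CD$.

3. \emph{The driver.} We have $\mu(Y)=-\frac12Y$ and $\mu(Y')=aY'+e$, where
\[
a=\mu(R)/R-\tfrac12,\qquad e=\big(\mathrm i\,\zeta(R)e^{\mathrm iW},\ \mu(S)-aS\big).
\]
Both $a$ and $e$ are bounded, and $|e|\le CD$. Let $A\ge1+\sup|a|$ be a constant and
$\mathfrak P$ the projection onto $\bar\cD$. Put $f(y,z)=A\,\mathfrak P(y)-e\,\pi(y,z)$. Then
\[
\mu(Y)=-f(Y,Z)+(A-\tfrac12)Y,\qquad\mu(Y')=-f(Y',Z')+(A+a)Y'.
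\]
As $H(y)\partial\varphi(y)=\R_+y$ on $\partial\cD$, both processes give solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:switch}]
Take $\beta=\frac12$ and $P=\delta\lambda^{-1}V'\cos(\lambda W)$, with $\delta>0$ so small that
$|P|\le S$. Then $\mu(P)$ is bounded and $\zeta(P)=-\delta V'\sin(\lambda W)$. The processes
\[
Y=(-1,\,P-S,\,0),\qquad Y'=(P+S-1,\,P+S,\,0)
\]
end at $\xi$ and satisfy the three constraints, the first one with equality. Let $Z=\zeta(Y)$ and
$Z'=\zeta(Y')$. Then $D\ge2S+|\zeta(P)+\zeta(S)|$, so \eqref{eq:S} gives
$|\mu(S)|\le C(S+|\zeta(P)|)\le CD$. Take a constant $A\ge\sup|\mu(P+S)|$ and
\[
f=\big(-A,\ -\mu(P-S)-2\mu(S)\,\pi(y,z),\ 0\big).
\]
We obtain two solutions, with $\Psi=(A,0,0)$ and $\Psi'=(A-\mu(P+S),0,0)$.
\end{proof}

\subsection{Unbounded domains}

Our last result shows that neither the uniformity of the regularity of $\cD$ nor the BMO bounds
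can simply be dropped, even for symmetric positive definite $H$.

\begin{Theorem}
In $\R^3$, equation \eqref{eq:H} has two solutions for some data of each of the following kinds.
In both cases $H=H(y)$ is deterministic, symmetric, uniformly positive definite, and bounded with
all its derivatives.
\begin{enumerate}[i)]
\item $\cD$ is a half-space, $f(t,y,z)=(|z^3|,0,0)$, and $\xi\in\LP p$ for all $p<\infty$.
\item $\cD$ is a $C^\infty$ convex domain, $f$ is a bounded process not depending on $(y,z)$, and
Assumption {\bf(SB)} of \cite{CR} holds.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. For $j\ge0$, let now $t_j=Tj/(j+1)$, and split $[t_j,t_{j+1})$ into consecutive intervals
$I_j^1,I_j^2,I_j^3$ of equal length $l_j$. Let $\epsilon_j$ be the sign of the increment of $W$
over $I_j^3$, and $J=\min\{j:\epsilon_j=-1\}$, a geometric variable. Define the continuous local
martingales
\[
B_t=\sum_{j\le J}\E_t[\epsilon_j],\qquad\cM_t=\prod_{j\le J}\big(1+\E_t[\epsilon_j]\big).
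\]
On $\{j\le J\}$, we have $B=j$ and $\cM=2^j$ on $I_j^1\cup I_j^2$, while $|B-j|\le1$ and
$0\le\cM\le2^{j+1}$ on $I_j^3$. After $t_{J+1}$, $B=J-1$ and $\cM=0$. Since $J$ is geometric,
$\E_t|B_T-B_t|^2\le C$, so $B$ is a BMO martingale. We write $(\be_i)$ for the canonical basis.

2. \emph{Proof of (i).} Let $\cD=\{y^1<0\}$. Let $\chi$ be smooth with compact support, with
$|\chi|\le1$ and $\chi(u)=u$ for $|u|\le\frac12$. Take
\[
H(y)=\begin{pmatrix}1&-\chi(y^2)&0\\-\chi(y^2)&2&0\\0&0&1\end{pmatrix},\qquad
a=\sum_{j\le J}\frac{\log2}{l_j}\1_{I_j^1},\qquad\xi=\be_3\int_0^Ta\ud W.
\]
As $\int_0^Ta^2\ud t\le C(J+1)^3$, $\xi$ has all moments. With $\Phi=a\be_1$, $Y^1=0$ and
$Y^3=\int_0^\cdot a\ud W$, the equation reduces to $\mu(Y^2)=-a\chi(Y^2)$ and $Y^2_T=0$. It is
solved by $Y^2=0$, and by $Y^2_t=\frac12\cM_t\exp(-\int_0^ta\ud s)$. The latter stays in
$[0,\frac12]$ and has an integrable drift, so its martingale part is square integrable.

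3.a \emph{Proof of (ii).} We use the spiral behind non-uniqueness for the Skorokhod problem in a
quadrant \cite{BEK}. Let $\mathfrak m$ be smooth and convex with $\mathfrak m(u)=|u|$ for
$|u|\ge1$, and set
\[
\cD=\big\{y:\ y^1+y^2>2^{-y^3}\,\mathfrak m\big(2^{y^3}(y^1-y^2)\big)\big\}.
\]
The function $(u,r)\mapsto r\,\mathfrak m(u/r)$ is convex, and non-decreasing in $r>0$. So $\cD$
is smooth and convex. Its signed distance function is $1$-Lipschitz and smooth near
$\R^3\setminus\cD$. Smoothing it inside $\cD$ with a partition of unity gives the defining
function required by {\bf(SB)}. As $|\mathfrak m'|\le1$, $\bar\cD$ is stable under addition of
$\R_+\be_1+\R_+\be_2$. For $r>2^{-b}$, the points $(0,r,b)$ and $(r,0,b)$ belong to
$\partial\cD$, with outward normals $-\be_1$ and $-\be_2$ respectively. Take
\[
H(y)=\cos^2\Big(\frac{\pi y^3}2\Big)\begin{pmatrix}1&-4&0\\-4&17&0\\0&0&1\end{pmatrix}
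+\sin^2\Big(\frac{\pi y^3}2\Big)\begin{pmatrix}17&-4&0\\-4&1&0\\0&0&1\end{pmatrix}.
\]
3.b Let $\mathbf u_j=\be_2$ for $j$ even and $\mathbf u_j=\be_1$ for $j$ odd. When $y^3=j$, we
have $H(y)\mathbf u_{j+1}=\mathbf u_{j+1}-4\mathbf u_j$. Define two deterministic Lipschitz
paths. The path $c$ equals $2^{2-j}\mathbf u_j$ on $I_j^2\cup I_j^3$, is constant on $I_0^1$, and
is affine on the other $I_j^1$. The path $u$ moves affinely from $4^{-j}\mathbf u_j$ to
$4^{-j-1}\mathbf u_{j+1}$ on $I_j^2$ and is constant in between. Put
\[
Y_t=c_{t\wedge t_{J+1}}+B_t\be_3,\qquad
\Phi=-\cM\sum_{j\ge0}\frac{4^{-j-1}}{l_j}\,\mathbf u_{j+1}\1_{I_j^2},\qquad
f=H(Y)\Phi-\mu(Y),\qquad\xi=Y_T.
\]
By step 3.a and convexity, $Y\in\bar\cD$ and $\Phi\in\partial\varphi(Y)$. The processes $\Phi$
and $f$ are bounded, and $\xi-B_T\be_3$ is bounded. So {\bf(SB)} holds, and $(Y,\zeta(Y),\Phi)$
is a solution.

The process $\cM u$ is bounded, takes its values in $\R_+\be_1+\R_+\be_2$, starts at $\be_2$ and
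vanishes at $T$. Its drift is $\cM\dot u=-H(Y)\Phi$. Therefore $Y'=Y+\cM u$ stays in $\bar\cD$,
ends at $\xi$ and has drift $-f$. It is a second solution, with $\Phi'=0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACNR} M.~Arnaudon, J.-F.~Chassagneux, S.~Nadtochiy and A.~Richou. Martingales on a
Euclidean manifold with a boundary and reflected BSDEs in non-convex domains.
arXiv:2512.13200, 2025.

\bibitem{Barles} G.~Barles. Fully nonlinear Neumann type boundary conditions for second-order
elliptic and parabolic equations. \emph{J. Differential Equations} 106 (1993), 90--106.

\bibitem{BCR} C.~B\'en\'ezet, J.-F.~Chassagneux and A.~Richou. Switching problems with controlled
randomisation and associated obliquely reflected BSDEs. \emph{Stochastic Process. Appl.} 144
(2022). arXiv:2001.11308.

\bibitem{BEK} A.~Bernard and A.~El Kharroubi. R\'egulations d\'eterministes et stochastiques dans
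le premier ``orthant'' de $\R^n$. \emph{Stochastics Stochastics Rep.} 34 (1991), 149--167.

\bibitem{BS} H.~Brezis and W.~A.~Strauss. Semi-linear second-order elliptic equations in $L^1$.
\emph{J. Math. Soc. Japan} 25 (1973), 565--590.

\bibitem{CEK} J.-F.~Chassagneux, R.~Elie and I.~Kharroubi. A note on existence and uniqueness for
solutions of multidimensional reflected BSDEs. \emph{Electron. Commun. Probab.} 16 (2011),
120--128.

\bibitem{CNR} J.-F.~Chassagneux, S.~Nadtochiy and A.~Richou. Reflected BSDEs in non-convex
domains. \emph{Probab. Theory Related Fields} 183 (2022), 1237--1284.

\bibitem{CR} J.-F.~Chassagneux and A.~Richou. Obliquely reflected backward stochastic
differential equations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 2868--2896.
Sections and assumptions are quoted from arXiv:1710.08989.

\bibitem{DFH} T.~De Angelis, G.~Ferrari and S.~Hamad\`ene. A note on a new existence result for
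reflected BSDEs with interconnected obstacles. arXiv:1710.02389, 2017.

\bibitem{DI} P.~Dupuis and H.~Ishii. SDEs with oblique reflection on nonsmooth domains.
\emph{Ann. Probab.} 21 (1993), 554--580.

\bibitem{EKPPQ} N.~El Karoui, C.~Kapoudjian, E.~Pardoux, S.~Peng and M.-C.~Quenez. Reflected
solutions of backward SDE's, and related obstacle problems for PDE's. \emph{Ann. Probab.} 25
(1997), 702--737.

\bibitem{GRR} A.~Gassous, A.~R\u{a}\c{s}canu and E.~Rotenstein. Multivalued backward stochastic
differential equations with oblique subgradients. \emph{Stochastic Process. Appl.} 125 (2015).
arXiv:1310.0977.

\bibitem{GP} A.~Gegout-Petit and E.~Pardoux. \'Equations diff\'erentielles stochastiques
r\'etrogrades r\'efl\'echies dans un convexe. \emph{Stochastics Stochastics Rep.} 57 (1996),
111--128.

\bibitem{HT} Y.~Hu and S.~Tang. Multi-dimensional BSDE with oblique reflection and optimal
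switching. \emph{Probab. Theory Related Fields} 147 (2010), 89--121.

\bibitem{Kaz} N.~Kazamaki. \emph{Continuous Exponential Martingales and BMO}. Lecture Notes in
Math. 1579, Springer, 1994.

\bibitem{LS} P.-L.~Lions and A.-S.~Sznitman. Stochastic differential equations with reflecting
boundary conditions. \emph{Comm. Pure Appl. Math.} 37 (1984), 511--537.

\bibitem{Ram} S.~Ramasubramanian. Reflected backward stochastic differential equations in an
orthant. \emph{Proc. Indian Acad. Sci. Math. Sci.} 112 (2002), 347--360.

\end{thebibliography}
\end{document}
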